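# A Short Proof of the Duchi–Rogers Lower Bound for Locally Private Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Duchi and Rogers (2019) bounds the Hamming error of any estimator that sees only the transcript of an interactive protocol. The bound depends on a strong data processing constant and on the information the transcript carries about the sample. We prove this theorem in about a page from textbook facts, and we improve its constant from 7 to 2. The proof redraws one coordinate of every user's data from the mixture of the two hypotheses. The resulting KL-divergence splits exactly across users, and the definition of the strong data processing constant controls each term. The same argument handles Gaussian means without truncation.

## 1 Introduction

In locally private estimation, users randomize their data before anyone else sees it, and one asks how much accuracy this costs. The question is hardest when users may speak many times and respond to one another. Duchi and Rogers [7] answer it for product distributions: in $d$ dimensions, $\varepsilon$-local privacy shrinks the effective sample size from $n$ to order $n\min\{\varepsilon,\varepsilon^2,d\}/d$, whatever the interaction. Their main theorem is a version of Assouad's method for protocols that reveal little information.

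The existing proof has several layers. A direct sum argument in the style of Garg, Ma and Nguyen [10] reduces the problem to one coordinate, where the distributed data processing inequality of Braverman et al. [6] applies. That inequality converts mutual information to Hellinger distance and uses the cut-and-paste property of protocols [4]. It then invokes a geometric inequality of Jayram [14] to pass from changing one user's data to changing everyone's. Recent work building on [6] continues to go through Hellinger distance [3, 11].

We show that the theorem needs none of the Hellinger steps. To hide the $j$th bit of the parameter, we let each user independently draw coordinate $j$ from the mixture $P_0=\frac12(P_{-1}+P_1)$ of its two possible distributions. The KL-divergence between the true and the modified transcript *equals* a sum of $n$ single-user divergences. Each of these is a divergence to a mixture, so it is one of the two terms in the mutual information that a strong data processing inequality bounds. Pinsker's inequality finishes the proof.

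The ingredients have precedents. Conditional independence of the inputs given the transcript is the classical rectangle property [4]. Gronemeier [12, Lemma 3.8] uses it to split a KL-divergence across players with binary inputs, and our Lemma 1 is that identity for general inputs. Han, Özgür and Weissman [13] use KL-divergence and the same product structure for estimation under bit budgets, and Barnes and Özgür [5] use the analogous splitting of Fisher information. Our Lemma 2 follows the single-machine argument of Braverman et al. [6, Lemma 1], omitting its passage to Hellinger distance. Our contribution is to take the user-by-user mixture as the point of comparison, which makes these two lemmas fit together directly.

**Notation.** Users are indexed by $i$ and coordinates by $j$. We write $X_{\le n}=(X_1,\dots,X_n)$, and $X_{\setminus i}$ for this sample without $X_i$. Spaces are standard Borel, logarithms are natural, and $D(\cdot\|\cdot)$ is the KL-divergence. For a channel $K$ with input distribution $P$, we let $KP$ be the output distribution and $I(P,K)$ the mutual information between input and output. We use three standard facts [15].

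- **(F1)** $I(P,K)=\min_R\int D(K(\cdot\mid x)\,\|\,R)\,dP(x)$, and $R=KP$ attains the minimum.
- **(F2)** If $Y_1,\dots,Y_m$ are independent, then $\sum_k I(Y_k;Z)\le I(Y_1,\dots,Y_m;Z)$.
- **(F3)** Pinsker's inequality: $|P(A)-R(A)|\le\sqrt{D(P\|R)/2}$ for every event $A$.

## 2 Problem setting and main results

We fix the model and state two minimax bounds that illustrate the theorem. The theorem and its complete proof are in Section 3.

### 2.1 Interactive protocols and local privacy

We use the blackboard model of [7]. User $i$ holds $X_i$. In each round $t=1,\dots,T$, where $T=\infty$ is allowed, the users speak in turn, and user $i$ writes

$$
Z_i^{(t)}\sim Q_{i,t}(\cdot\mid X_i,\ \text{all earlier messages}). \tag{1}
$$

The transcript $Z$ is the collection of all messages, and $Q(\cdot\mid x_{\le n})$ is its distribution given the sample. Public coins, and any coins the estimator uses, count as messages that ignore the data.

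The theorem applies to every such protocol. Privacy enters only in the corollaries, through the following condition from [7].

**Definition 1.** The protocol is *$\varepsilon_{\rm kl}$-KL-locally private on average* if for all samples $x_{\le n}$ and $x'_{\le n}$,

$$
\sum_{i=1}^n D\big(Q(\cdot\mid x_{\le n})\,\big\|\,Q(\cdot\mid x^{(i)}_{\le n})\big)\le n\varepsilon_{\rm kl},
$$

where $x^{(i)}_{\le n}$ is $x_{\le n}$ with $x_i$ replaced by $x_i'$.

An $\varepsilon$-differentially private transcript satisfies this with $\varepsilon_{\rm kl}=\min\{\varepsilon,\varepsilon(e^\varepsilon-1)\}\le\min\{\varepsilon,2\varepsilon^2\}$ [8]. Rényi privacy at level $\varepsilon$, of any order at least 1, gives $\varepsilon_{\rm kl}=\varepsilon$.

### 2.2 Minimax lower bounds for private mean estimation

For a family $\mathcal P$ of distributions with means $\theta(P)\in\mathbb R^d$ and a loss $L$, let

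$$
\mathfrak M_n(\mathcal P,L,Q)=\inf_{\hat\theta}\sup_{P\in\mathcal P}\mathbb E\big[L(\hat\theta(Z),\theta(P))\big],
$$

where the $X_i$ are i.i.d. from $P$. In both corollaries, $Q$ satisfies Definition 1.

**Corollary 1.** *Let $\mathcal P$ be the product Bernoulli distributions on $\{0,1\}^d$. Let $L(\theta,\theta')=\sum_j\ell(|\theta_j-\theta'_j|)$ with $\ell\ge0$ nondecreasing. Then*

$$
\mathfrak M_n(\mathcal P,L,Q)\ge\frac d4\,\ell\left(\min\left\{\frac14,\sqrt{\frac{d}{128\,n\varepsilon_{\rm kl}}}\right\}\right).
$$

**Corollary 2.** *Let $\mathcal P=\{\mathsf N(\theta,\sigma^2I):\theta\in[-1,1]^d\}$ with $\sigma>0$. Then*

$$
\mathfrak M_n(\mathcal P,\|\cdot\|_2^2,Q)\ge\frac d4\min\left\{1,\frac{d\sigma^2}{128\,n\varepsilon_{\rm kl}}\right\}.
$$

These are the privacy-dependent rates stated in [7], with explicit constants. We prove them in Appendix A. The derivation of the Gaussian rate in [7] relies on a truncation argument from [6], in which Acharya et al. [1] report a gap. Other routes to that rate appear in [1, 5].

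## 3 Lower bounds via additivity of KL-divergence

As usual in Assouad's method, $V$ is uniform on $\{-1,1\}^d$. Given $V=v$, the users' data are i.i.d. with

$$
X_i\sim P_v=P_{v_1}\otimes\cdots\otimes P_{v_d}, \tag{2}
$$

where $P_{-1}$ and $P_1$ are two fixed distributions. In particular, all $nd$ entries $X_{i,j}$ are independent given $V$.

**Definition 2** ([6, 7])**.** Let $U$ be uniform on $\{-1,1\}$ and let $X\sim P_U$. The *strong data processing constant* $\beta(P_{-1},P_1)$ is the least $\beta$ such that $I(U;Y)\le\beta I(X;Y)$ for every Markov chain $U\to X\to Y$.

**Theorem 1.** *Let the data follow (2), and let $Z$ be the transcript of any protocol (1). Suppose that $|\log\frac{dP_1}{dP_{-1}}|\le b<\infty$, and let $\beta=\beta(P_{-1},P_1)$. Then every estimator $\hat V$ satisfies*

$$
\sum_{j=1}^d\mathbb P\big(\hat V_j(Z)\ne V_j\big)\ \ge\ \frac d2\left(1-\sqrt{\frac{2(e^b+1)}{d}\,\beta\, I(X_{\le n};Z\mid V)}\right).
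$$

The main theorem of Duchi and Rogers [7, Section 4.1] is this statement with $7(e^b+1)$ in place of $2(e^b+1)$.

### 3.1 Additivity and contraction

The first lemma is the only place where the structure of the protocol matters.

**Lemma 1.** *Let $\nu_i\ll\mu_i$ be distributions for $i=1,\dots,n$. Let $M$ be the distribution of $Z$ when the $X_i\sim\mu_i$ are independent. Let $M'$ be its distribution when every $\mu_i$ is replaced by $\nu_i$, and $M^{(i)}$ its distribution when only $\mu_i$ is replaced. Then*

$$
D(M\|M')=\sum_{i=1}^nD(M\|M^{(i)}).
$$

*Proof.* Draw $X_i\sim\mu_i$ independently. We first check that the $X_i$ remain independent given $Z$. Suppose they are independent given the current blackboard $B$, and user $i$ writes the next message $Y$. By (1), the pair $(X_i,Y)$ and the variables $X_k$, $k\ne i$, are mutually independent given $B$. Hence $X_1,\dots,X_n$ are independent given $(B,Y)$. By induction,

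$$
\mathbb E\Big[\prod_i f_i(X_i)\,\Big|\,B\Big]=\prod_i\mathbb E[f_i(X_i)\mid B]
$$

for all bounded measurable $f_i$ and every finite prefix $B$ of $Z$. If $T=\infty$, martingale convergence extends this to $B=Z$.

Now let $r_i=d\nu_i/d\mu_i$ and $g_i(Z)=\mathbb E[r_i(X_i)\mid Z]$. The distribution of $Z$ given the data is the same in all the experiments, so

$$
\frac{dM^{(i)}}{dM}(Z)=g_i(Z),
\qquad
\frac{dM'}{dM}(Z)=\mathbb E\Big[\prod_ir_i(X_i)\,\Big|\,Z\Big]=\prod_ig_i(Z).
$$

Take $-\log$ and then expectations. The expectation of the sum splits because each $-\log g_i$ is bounded below by the integrable function $1-g_i$. ∎

The second lemma concerns a single observation.

**Lemma 2.** *Under the hypotheses of Theorem 1, let $P_0=\frac12(P_{-1}+P_1)$ and $\gamma=(e^b+1)\beta$. Then for every channel $K$ and $u\in\{-1,1\}$,*

$$
D(KP_u\|KP_0)\le\gamma\, I(P_u,K). \tag{3}
$$

*Proof.* Generate $Y$ from $X$ by $K$ in Definition 2. Then $X\sim P_0$, and

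$$
D(KP_u\|KP_0)\le D(KP_{-1}\|KP_0)+D(KP_1\|KP_0)=2I(U;Y)\le2\beta\, I(P_0,K).
$$

Since $P_0\le\frac{e^b+1}{2}P_u$, fact (F1) gives

$$
I(P_0,K)\le\int D\big(K(\cdot\mid x)\,\|\,KP_u\big)\,dP_0(x)\le\frac{e^b+1}{2}\,I(P_u,K). \qquad ∎
$$

The choice of $P_0$ matters. Comparing with the opposite hypothesis would produce $D(KP_1\|KP_{-1})$, which can grow with $b$ even though $I(U;Y)\le\log 2$.

### 3.2 Proof of Theorem 1

Let $M_v$ be the distribution of $Z$ given $V=v$. Let $M_{v,j}$ be its distribution when $X_{1,j},\dots,X_{n,j}$ are instead drawn independently from $P_0$.

Fix $v$. Define a channel $K_{ij}$ as follows: on input $x$, set $X_{i,j}=x$, draw all other entries as in (2), and output the transcript. Then $M_v=K_{ij}P_{v_j}$, and redrawing only the entry $(i,j)$ from $P_0$ gives the transcript distribution $K_{ij}P_0$. Lemmas 1 and 2 yield

$$
D(M_v\|M_{v,j})=\sum_{i=1}^nD(K_{ij}P_{v_j}\|K_{ij}P_0)\le\gamma\sum_{i=1}^nI(X_{i,j};Z\mid V=v).
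$$

Put $\Delta_j=2^{-d}\sum_vD(M_v\|M_{v,j})$. Summing over $j$, applying (F2) to the $nd$ independent entries, and averaging over $v$ gives

$$
\sum_{j=1}^d\Delta_j\le\gamma\, I(X_{\le n};Z\mid V). \tag{4}
$$

The number $\Delta_j$ is the KL-divergence between the true distribution of $(V,Z)$ and the one in which $V$ is uniform and $Z\sim M_{V,j}$. Under the latter, $Z$ is independent of $V_j$, because $M_{v,j}$ does not depend on $v_j$. There $\hat V_j$ errs with probability at least $\frac12$. By (F3) and Cauchy–Schwarz,

$$
\sum_{j=1}^d\mathbb P\big(\hat V_j(Z)\ne V_j\big)\ge\sum_{j=1}^d\left(\frac12-\sqrt{\frac{\Delta_j}{2}}\right)\ge\frac d2\left(1-\sqrt{\frac2d\sum_{j=1}^d\Delta_j}\right). \tag{5}
$$

Substituting (4) proves the theorem. ∎

**Remark 1.** The hypotheses on $b$ and $\beta$ served only to supply a distribution $P_0\ll P_{\pm1}$ satisfying (3). For any such $P_0$ and $\gamma$, Theorem 1 holds with $\gamma$ in place of $(e^b+1)\beta$, even if the likelihood ratio is unbounded.

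### 3.3 An information bound for private protocols

To apply the theorem to private protocols, one bounds the mutual information. The next lemma is from [7], which builds on Feldman and Steinke [9]. We include the short proof for use in the corollaries.

**Lemma 3.** *If the protocol satisfies Definition 1, then $I(X_{\le n};Z\mid V)\le n\varepsilon_{\rm kl}$.*

*Proof.* Condition on $V=v$ throughout, and let $X'_{\le n}$ be an independent copy of the sample. By independence,

$$
I(X_i;Z\mid X_{<i})\le I(X_i;Z,X_{>i}\mid X_{<i})=I(X_i;Z\mid X_{\setminus i}).
$$

The chain rule and convexity of KL-divergence then give

$$
I(X_{\le n};Z)\le\sum_iI(X_i;Z\mid X_{\setminus i})\le\sum_i\mathbb E\,D\big(Q(\cdot\mid X_{\le n})\,\|\,Q(\cdot\mid X^{(i)}_{\le n})\big)\le n\varepsilon_{\rm kl}. \qquad ∎
$$

## 4 Conclusion

Once the transcript is compared with the one produced by the mixture $P_0$, interaction costs nothing in the analysis. The divergence is a sum over users, just as it is for non-interactive protocols. Theorem 1 can replace the original theorem wherever [7] uses it, including in the reductions for approximate differential privacy and logistic regression, which we have not repeated.

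We have not reproved the one-sided inequality of [6], which charges information under only one of the two hypotheses. Theorem 1 does not need it, but the sparse estimation bounds in [6, 7] use it, and an equally short proof of it would be of interest.

## Appendix A. Proofs of corollaries

Nothing in this appendix is used in the proof of Theorem 1.

### A.1 Proof of Corollary 1

Take $P_{\pm1}=\mathsf{Bernoulli}(\frac{1\pm\delta}{2})$ with $0<\delta\le\frac12$. Then we may take $e^b+1=\frac{2}{1-\delta}\le4$.

We recall why $\beta\le\delta^2$, a classical fact [2]. Let

$$
\psi(m)=D\big(\mathsf{Bernoulli}(\tfrac{1+m}2)\,\big\|\,\mathsf{Bernoulli}(\tfrac12)\big)=\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}.
$$

In Definition 2, set $m(Y)=\mathbb E[2X-1\mid Y]$. Since $\mathbb E[U\mid X]=\delta(2X-1)$, we have $\mathbb E[U\mid Y]=\delta m(Y)$. Therefore

$$
I(U;Y)=\mathbb E\,\psi(\delta m(Y))\le\delta^2\,\mathbb E\,\psi(m(Y))=\delta^2I(X;Y).
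$$

Choose $\delta^2=\min\{\frac14,\frac{d}{32n\varepsilon_{\rm kl}}\}$. Theorem 1 and Lemma 3 give $\sum_j\mathbb P(\hat V_j\ne V_j)\ge d/4$ for every $\hat V$. Given an estimator $\hat\theta$, take $\hat V_j=\operatorname{sign}(\hat\theta_j-\frac12)$, breaking ties arbitrarily. Each wrong sign forces $|\hat\theta_j-\theta_j|\ge\delta/2$, so the risk is at least $\frac d4\ell(\delta/2)$. ∎

### A.2 Proof of Corollary 2

We use Remark 1 with a different $P_0$. As in [6, 16], the contraction comes from a transportation inequality. Talagrand's inequality [17] states that if $P$ is a Gaussian on $\mathbb R$ with variance $\sigma^2$, then for every distribution $\pi$ there is a coupling of $A\sim P$ and $A'\sim\pi$ with $\mathbb E(A-A')^2\le2\sigma^2D(\pi\|P)$.

**Lemma 4.** *Let $P_{\pm1}=\mathsf N(\pm\delta,\sigma^2)$ with $0<\delta\le\sigma/2$. Let $P_0$ have density proportional to the minimum of their densities. Then (3) holds with $\gamma=16\delta^2/\sigma^2$.*

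*Proof.* The minimum of the two densities has mass $\kappa=2\Phi(-\delta/\sigma)\ge\frac12$, where $\Phi$ is the standard normal distribution function. With $\lambda=2\delta/\sigma^2$,

$$
\rho(x):=\frac{dP_0}{dP_u}(x)=\kappa^{-1}\min\{1,e^{-u\lambda x}\}.
$$

Thus $\rho\le2$, the function $\log\rho$ is $\lambda$-Lipschitz, and $\rho$ is $2\lambda$-Lipschitz.

Let $D(\pi\|P_u)<\infty$, and take Talagrand's coupling of $A\sim P_u$ and $A'\sim\pi$. Put $t=\int\rho\,d\pi$ and $s=2\lambda\,\mathbb E|A-A'|$. Since $\mathbb E\rho(A)=1$, we have $t\le1+s$. Jensen's inequality with weights $\rho(A)$ gives

$$
t\ge\mathbb E\big[\rho(A)e^{-\lambda|A-A'|}\big]\ge\exp\big(-\lambda\,\mathbb E[\rho(A)|A-A'|]\big)\ge e^{-s}.
$$

The convex function $\phi(t)=t-1-\log t$ is at most $s^2/2$ at both $e^{-s}$ and $1+s$. Hence

$$
\phi\Big(\int\rho\,d\pi\Big)\le\frac{s^2}2\le4\lambda^2\sigma^2D(\pi\|P_u)=\gamma\, D(\pi\|P_u).
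$$

The outer inequality is trivial when $D(\pi\|P_u)=\infty$.

Now pass $X\sim P_u$ through $K$ to obtain $Y$, and let $\pi_Y$ be the posterior of $X$. The density of $KP_0$ with respect to $KP_u$ is $g(Y)=\int\rho\,d\pi_Y$, which has mean 1. Therefore

$$
D(KP_u\|KP_0)=\mathbb E\,\phi(g(Y))\le\gamma\,\mathbb E\,D(\pi_Y\|P_u)=\gamma\, I(P_u,K). \qquad ∎
$$

To prove the corollary, take $\theta=\delta V$ with $\delta\le1$, and set $\hat V_j=\operatorname{sign}(\hat\theta_j)$. The risk is at least $\delta^2\sum_j\mathbb P(\hat V_j\ne V_j)$. It suffices to show that this sum is at least $d/4$ in each of the following cases.

*Case 1: $n\varepsilon_{\rm kl}\ge d/8$.* Choose $\delta^2=\min\{1,\frac{d\sigma^2}{128n\varepsilon_{\rm kl}}\}$, which is at most $\sigma^2/16$. Lemma 4 applies, and $2\gamma n\varepsilon_{\rm kl}/d\le\frac14$. Remark 1 and Lemma 3 give the claim.

*Case 2: $n\varepsilon_{\rm kl}<d/8$.* Choose $\delta=1$. For any $v$ and $v'$, draw independent samples $X_{\le n}$ from $P_v$ and $X'_{\le n}$ from $P_{v'}$. Lemma 1, joint convexity of KL-divergence, and Definition 1 give

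$$
D(M_v\|M_{v'})\le\sum_i\mathbb E\,D\big(Q(\cdot\mid X_{\le n})\,\|\,Q(\cdot\mid X^{(i)}_{\le n})\big)\le n\varepsilon_{\rm kl}.
$$

By (F2), and (F1) with $R=M_{v'}$, we get $\sum_jI(V_j;Z)\le I(V;Z)\le n\varepsilon_{\rm kl}<d/8$. Comparing the distribution of $(V_j,Z)$ with the product of its marginals shows that (5) also holds with $I(V_j;Z)$ in place of $\Delta_j$. This gives the claim. ∎
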